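# Tight Bounds for Incremental $k$-median via Proxy Centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incremental clustering maintains a partition of a growing point set in which clusters may be merged but never split. For the $k$-median objective, deterministic algorithms with $k$ clusters are known to have competitive ratio $\Omega(k)$, and the known constant-competitive algorithm needs $O(k)$ clusters. We determine the optimal ratio with no extra clusters: it is $\Theta(\log k)$ for randomized algorithms and $\Theta(k)$ for deterministic ones. We also settle the variant in which merges are forbidden but an upper bound on the optimal cost is given. There we improve the ratio from $O(k^5 3^k)$ to the optimal $O(k)$, and show that randomization does not help. All these bounds extend to tight trade-offs for $k+s$ clusters. Our main tool comes from a recent analysis of online learning for $k$-median: an unknown optimal center can be replaced by a revealed point that is renewed only when the weight around it grows geometrically.

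## 1 Introduction

A clustering of streaming data is often in use long before the stream ends. Documents filed under one topic get read together, and records placed in one group get stored together. The incremental model of Charikar, Chekuri, Feder and Motwani [1997] captures this with one rule: *points that have been put together stay together*. A new point joins a cluster or starts one, and clusters can be merged to make room.

That work obtained constant competitive ratios for the $k$-center objective. The $k$-median objective, which sums the distances of points to their cluster centers, behaves differently. Charikar and Panigrahy [2001] proved a lower bound of $\Omega(k)$ for deterministic algorithms with $k$ clusters. Answering a question of theirs, Fotakis [2006] obtained a constant ratio with $O(k)$ clusters. For the original problem with $k$ clusters, we know of no earlier upper bound polynomial in $k$, with or without randomization. This leaves the following question:

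> *How well can an algorithm with only $k$ clusters approximate $k$-median, if it can never separate two points that it has joined?*

Moseley, Newman and Pruhs [2024] studied this question in a learning-augmented setting. They forbid merges too, so each point gets an irrevocable label. In exchange, the algorithm receives a predicted budget $B$ that bounds the optimal cost. They achieve cost $O(k^5 3^k)\cdot B$ and prove a deterministic lower bound of $\Omega(k)\cdot B$, which leaves an exponential gap.

We give tight answers in both models. There are two obstacles. The first is *geometric*. A good center for a cluster may appear long after most of its points were assigned. The algorithm must follow this center as it emerges, without spending a second cluster on it. The second obstacle is *the accumulation of errors*. The usual way to reorganize a clustering is to contract each cluster to a weighted point and start again, which multiplies the accumulated cost by a constant. An $O(\log k)$ ratio will require us to reorganize $\Theta(\log k)$ times while the optimum barely changes, so this loss would be polynomial in $k$.

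### 1.1 Our Contributions

**Problem Model and Definition.** Points $x_1,x_2,\dots$ arrive from a finite metric space $(V,d)$, and $X_t=\{x_1,\dots,x_t\}$. Different points may share a location. The algorithm sees only the distances between points that have arrived. Fix an exponent $z\ge1$, where $z=1$ is $k$-median and $z=2$ is $k$-means. Define
$$\mathsf{cost}(C):=\min_{c\in V}\sum_{x\in C}d(x,c)^z,\qquad \mathsf{OPT}_t:=\min_{O\subseteq V,\ |O|\le k}\ \sum_{x\in X_t}d(x,O)^z .$$
The cost of a partition is the sum of the costs of its clusters. Requiring each center to belong to its cluster changes costs by a factor of at most $2^z$. Hidden constants depend only on $z$.

The algorithm may use $k+s$ clusters, where $0\le s<k$. The main case is $s=0$. We write
$$\kappa:=\frac{k}{s+1},\qquad \Lambda:=1+\ln(1+\kappa).$$

- In **Merge-Cluster**, the algorithm maintains a partition of $X_t$ into at most $k+s$ clusters. Two points that share a cluster must do so at all later times. The algorithm is $\alpha$-competitive if, for every fixed input and every time $T$, its expected cost is at most $\alpha\cdot\mathsf{OPT}_T$.
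- In **Label-Cluster**, the algorithm is given $B$ such that $\mathsf{OPT}_t\le B$ at all times. Each point receives one of $k+s$ labels on arrival and keeps it. The algorithm is $\alpha$-competitive if its expected cost is at most $\alpha B$.

**Our Results.** Our main result is a *randomized* algorithm for Merge-Cluster that is $O(\log k)$-competitive for $k$-median with $k$ clusters. We show that no randomized algorithm does better, up to a constant.

We also give *deterministic* $O(k)$-competitive algorithms with $k$ clusters for both problems and every $z$. These match the lower bounds of Charikar and Panigrahy and of Moseley et al.

For general $s$, the optimal ratios are as follows (Theorems D.1–D.3, E.1 and E.2).

| Problem | Deterministic | Randomized |
|---|---|---|
| Merge-Cluster, $z=1$ | $\Theta(\kappa)$ | $\Theta(\Lambda)$ |
| Merge-Cluster, $z>1$ | $\Theta(\kappa)$ | between $\Omega(\Lambda)$ and $O(\Lambda^z)$ |
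| Label-Cluster, $z\ge1$ | $\Theta(\kappa)$ | $\Theta(\kappa)$ |

The lower bound in the last row is proved for $\kappa\ge8$; for smaller $\kappa$ the upper bound is constant. All algorithms run in polynomial time. No ratio depends on the number of points or on the aspect ratio.

**Our Techniques.** Our starting point is an idea of Hebbar, Ge, Kumar and Panigrahi [2025]. Their online learner must compete with centers that have not yet been revealed. They replace each such center by a revealed point and renew this point whenever the weight of the optimal cluster doubles. The triangle inequality then charges the loss to the optimum. In their work the replacement is a device of the analysis, since it depends on the optimal clustering. We turn it into an algorithm and use it in three steps.

- We first show that an incremental algorithm can simulate arbitrary restarts, at a loss that is *additive* for $k$-median. At a restart, each cluster picks a random member and follows it from then on.
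- We then maintain *proxy centers*, using the weights of balls in place of the weights of optimal clusters. For a price $\lambda$, this needs at most $k+\mathsf{OPT}/\lambda$ labels. If $n$ labels are already present, the cost of continuing is only $O(\mathsf{OPT}+\lambda(k-n)_+)$, where $a_+=\max(a,0)$. The case $n=0$ gives the deterministic results.
- Finally, the randomized algorithm uses a low price, at which there are too many labels, and temporarily closes a random set of them. It raises the price only when nearly $k$ labels are certain to survive. The term $\lambda(k-n)_+$ therefore stays $O(\mathsf{OPT})$.

### 1.2 Related Work

The closest results are those of Fotakis [2006] and Moseley et al. [2024] described above. From the latter we take the plan of labeling each point by its nearest representative, and of justifying new labels by well-separated heavy regions. Their separation parameter shrinks by a factor of $3$ with each new label, while ours is fixed. Liberty, Sriharsha and Sviridenko [2016] study irrevocable labels without a budget, where $k$ clusters do not suffice for any bounded ratio.

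Several of our ingredients are known. Our radii are those of Mettu and Plaxton [2003], in the counting form of Bădoiu et al. [2005]. The form of our separation condition, and the observation that a new ball conflicts with at most one old ball, come from Buchbinder, Levin and Yang [2025]. Closing a center while a neighbor stays open is standard in LP rounding [Charikar et al., 1999; Charikar and Li, 2012], and is also used by Hebbar et al. Our phases follow Charikar, O'Callaghan and Panigrahy [2003]. Our random choices resemble randomized marking [Fiat et al., 1991] and reservoir sampling [Vitter, 1985].

A different line of work limits changes to the *centers* but lets points change clusters freely [Lattanzi and Vassilvitskii, 2017; Fichtenberger et al., 2021; Fan, 2026]. Its guarantees do not apply here. The name "incremental medians" is also used for the unrelated setting of Mettu and Plaxton, where the points are fixed and $k$ grows.

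**Outline of the paper.** Section 2 removes restarts, Section 3 constructs the proxies, and Section 4 gives the merging algorithms. Appendices A–C contain their proofs. Appendix D assembles the upper bounds and Appendix E proves the lower bounds.

## 2 Reduction from Merge-Cluster to Clustering with Restarts

An *algorithm with restarts* divides time into consecutive *stages*, whose boundaries are determined online by the input alone. In the first step of a stage, it may choose any partition of the current points into at most $k+s$ parts. For the rest of the stage it obeys the rules of Merge-Cluster. Its partitions during a stage depend only on the input and on fresh random bits private to that stage.

**Theorem 2.1.** *Every algorithm with restarts can be converted into an algorithm for Merge-Cluster with the following guarantee. Stop the input at any time $T$, and let $A_j$ be the cost of the last partition of stage $j$. Then the cost $\mathsf{ALG}_T$ of the new algorithm satisfies*
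$$\big(\mathbb E[\mathsf{ALG}_T]\big)^{1/z}\le 2\sum_j\big(\mathbb E[A_j]\big)^{1/z}.$$

The conversion simulates the given algorithm. During stage $j$, each point $x$ has an *anchor* $\pi_j(x)$, which is also an input point. A point that arrives during the stage is its own anchor. We put two points in the same cluster exactly when their anchors lie in the same part of the simulated partition.

When stage $j$ ends, each of our clusters $C$ draws $y\in C$ uniformly at random. We set $\pi_{j+1}(x):=\pi_j(y)$ for all $x\in C$. The analysis is in Appendix A.

## 3 Proxy Centers via Geometric Growth of Weight

Fix a *price* $\lambda>0$, and write $4^{\mathbb Z}$ for the set of integer powers of $4$.

**Definition 3.1.** The *radius* $r_t(x)$ of $x\in X_t$ is the least $r\in4^{\mathbb Z}$ such that
$$r^z\cdot|\{y\in X_t: d(x,y)\le r\}|\ge\lambda .$$
A *proxy* $p$ is an input point together with a fixed radius $r_p\in 4^{\mathbb Z}$. Two proxies $p,q$ are *separated* if
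$$d(p,q)>8\big(r_p+r_q+\min(r_p,r_q)\big).$$

The radius $r_t(x)$ is non-increasing in $t$. Each decrease certifies at least $4^z$ times as much weight as the previous radius did. These decreases play the role of the doubling times of Hebbar et al.

Each label has one *active* proxy. A new proxy either starts a label or takes over the label of a proxy with a larger radius.

> **Algorithm 1: Proxies at price $\lambda$.** When $x_t$ arrives, do the following for each $x\in X_t$ in order of arrival.
>
> 1. **Covering Step:** Let $r=r_t(x)$. If some proxy $q$ created so far, active or not, has $r_q\le r$ and $d(x,q)\le24r$, move on to the next $x$.
> 2. **Creation Step:** Otherwise, create an active proxy $u$ at $x$ with radius $r$.
> 3. **Labeling Step:** If $u$ is separated from all other active proxies, give it a new label. Otherwise, let $p$ be the active proxy from which it is not separated. Give $u$ the label of $p$ and deactivate $p$.

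Claim B.3 shows that $p$ is unique. "At time $t$" always means after this loop has finished. Let $n_t(\lambda)$, or just $n_t$, be the number of labels at time $t$. It is non-decreasing in $t$, and $n_0=0$. The *nearest label* of a point is the label of its nearest active proxy, with ties broken by a fixed rule.

**Analysis.** The first lemma bounds the number of labels. The coefficient of $k$ is exactly one.

**Lemma 3.2.** *We have $n_T\le k+\mathsf{OPT}_T/\lambda$. If $\mathsf{OPT}_T\le(s+1)\lambda$, then $n_T\le k+s$.*

The second lemma bounds the cost. It allows a start time $t_1$, at which all earlier points are assigned afresh.

**Lemma 3.3.** *For every time $T$ there are centers $c_f\in V$, one for each label $f$, with the following property. Let $0\le t_1\le T$, and let $f(x_i)$ be the nearest label of $x_i$ at time $\max(i,t_1)$. Then*
$$\sum_{x\in X_T}d(x,c_{f(x)})^z=O\big(\mathsf{OPT}_T+\lambda\,(k-n_{t_1})_+\big).$$

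Taking $\lambda=B/(s+1)$ and $t_1=0$ already solves Label-Cluster.

## 4 Incremental Solutions via Merging

In Merge-Cluster the price must be found online. We use one external result. For fixed $z$, metric $k$-clustering with the $z$th powers of distances has a deterministic polynomial-time constant-factor approximation [Charikar et al., 1999, for $z=1$; Gupta and Tangwongsan, 2008, in general]. Running it on every prefix and keeping the largest cost gives a non-decreasing estimate
$$\mathsf{OPT}_t\le U_t\le\gamma\cdot\mathsf{OPT}_t,$$
where $\gamma\ge1$ depends only on $z$. While $U_t=0$, both algorithms below group the points by location. This uses at most $k$ clusters and costs nothing.

**Deterministic Merging Algorithm.** Let $\Gamma$ be a large constant. The price at time $t$ is the least integer power $\lambda$ of $\Gamma$ with $(s+1)\lambda\ge U_t$.

When the price changes, we run Algorithm 1 at the new price on $x_1,\dots,x_t$. For each existing cluster $C$, let $a(C)$ be a member $a$ minimizing $\sum_{x\in C}d(x,a)^z$. We attach $C$ to the nearest label of $a(C)$, and merge clusters attached to the same label. In every step, the new point then joins the cluster of its nearest label.

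**Lemma 4.1.** *For a suitable constant $\Gamma$, this algorithm has at most $k+s$ clusters and cost $O(k\lambda)$ whenever the price is $\lambda$.*

**Randomized Merging Algorithm.** By Theorem 2.1, it suffices to give an algorithm with restarts. The price is now a power of two, and Algorithm 1 is replayed from the beginning whenever the price changes. At time $t$ there are
$$h_t:=(n_t(\lambda)-k-s)_+$$
labels too many.

Suppose an excess first occurs at time $t_0$ while the current price is in use. For each label $f$ existing at $t_0$, its *host* $g(f)$ is the other label whose active proxy is closest to that of $f$ at time $t_0$. Let $\rho_f$ be the distance between these two proxies. We break ties by a fixed order on pairs. Then the edges $\{f,g(f)\}$ form a forest, because the edges would strictly decrease around any directed cycle of length at least three. Properly color this forest with two classes $F_1,F_2$.

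A label $f\in F_1\cup F_2$ is *loose* while its active proxy has radius at least $\rho_f/1280$. A label that stops being loose never becomes loose again.

Each price has up to three stages, of types $0$, $1$ and $2$. Their *pools* are $\varnothing$, $F_1$ and $F_2$, respectively. Every label holds a cluster, which may be empty.

> **Algorithm 2: Clustering with restarts.** At the first time with $U_t>0$, let $\lambda$ be the least power of two with $k\lambda\ge U_t$, and begin a stage of type $0$. At this and every later time $t$, do the following.
>
> 1. **Stage Step:** While one of these rules applies, execute the first that does.
>    - (a) If $U_t>k\lambda$, double $\lambda$ and begin a stage of type $0$.
>    - (b) If fewer than $h_t$ labels of the pool are loose, end the stage. After type $0$, set $t_0=t$, compute the hosts and colors, and begin type $1$. After type $1$, begin type $2$. After type $2$, double $\lambda$ and begin type $0$.
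> 2. **Assignment Step:** If the current stage began at time $t$, draw a uniformly random order of its pool, discard the partition, and put every point of $X_t$ in the cluster of its nearest label. Otherwise, put just $x_t$ in the cluster of its nearest label.
> 3. **Closing Step:** The first $h_t$ loose labels of the pool are *closed* at time $t$. Empty the cluster of each closed label into the cluster of its host.

Stages that begin and end within one Stage Step hold no partition and are not counted. The closing step leaves at most $n_t-h_t\le k+s$ nonempty clusters. The proxies, stages and loose sets do not depend on the random orders. So this is an algorithm with restarts, with the period $U_t=0$ as an initial stage of cost zero.

The analysis consists of three lemmas. The first bounds the cost of a stage, and the other two control the two terms in that bound that involve the price.

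**Lemma 4.2.** *If a stage with price $\lambda$ begins at time $t_1$ and includes time $T$, then its partition at time $T$ has expected cost*
$$O\big(\mathsf{OPT}_T+\lambda\,(k-n_{t_1}(\lambda))_++\Lambda\cdot\lambda\,(n_T(\lambda)-k)_+\big).$$

**Lemma 4.3.** *Whenever the price is $\lambda$ during step $t$,*
$$\lambda\le\frac{2\gamma\,\mathsf{OPT}_t}{s+1}\qquad\text{and}\qquad\lambda\,(k-n_t(\lambda))\le6\gamma\,\mathsf{OPT}_t .$$
*In particular, the Stage Step terminates.*

**Lemma 4.4.** *For every finite set $\mathcal L$ of powers of two, $\ \sum_{\lambda\in\mathcal L}\lambda\,(n_T(\lambda)-k)_+\le3\,\mathsf{OPT}_T$.*

## 5 Closing Remarks

We have determined, up to constants, the cost of never splitting a $k$-median cluster. Randomization reduces this cost exponentially when merges are allowed, and does not help when labels are irrevocable. Our algorithms store all past points, and we have not optimized the constants. One gap remains: for Merge-Cluster with $z>1$, the randomized ratio lies between $\Omega(\log k)$ and $O(\log^z k)$. The extra factor comes only from Theorem 2.1.

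# Technical Appendices

## A Reduction from Merge-Cluster to Clustering with Restarts

*Proof of Theorem 2.1.* We first check feasibility. Our clusters are preimages of simulated parts, so there are at most $k+s$ of them. Within a stage, anchors are fixed and parts are never split. At a stage boundary, all members of a cluster receive the same anchor. Hence no cluster is ever split.

Let the stages be $1,\dots,J$, ending at times $T_1<\dots<T_J=T$. Let $P_j$ be the simulated partition at time $T_j$, and fix an optimal center for each of its parts. For $a\in X_{T_j}$, let $\delta_j(a)$ be the distance from $a$ to the center of its part. Thus $A_j=\sum_a\delta_j(a)^z$.

Let $W_j(a)$ be the number of points whose anchor in stage $j$ is $a$. Condition on everything up to time $T_j$, where $j<J$. Let $C$ be the preimage under $\pi_j$ of the part containing $a$. If $C$ is empty, then $W_{j+1}(a)=W_j(a)=0$. Otherwise, $W_{j+1}(a)$ equals $|C|$ with probability $W_j(a)/|C|$, and is zero with the remaining probability. In both cases its conditional mean is $W_j(a)$.

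A point has weight one in the stage of its arrival, so $\mathbb E[W_j(a)]=1$ for all $a\in X_{T_j}$. Moreover, $W_j$ is independent of $P_j$. Therefore
$$\mathbb E\sum_{x\in X_{T_j}}\delta_j(\pi_j(x))^z=\mathbb E\sum_{a\in X_{T_j}}W_j(a)\,\delta_j(a)^z=\mathbb E[A_j]. \tag{1}$$
By the computation of the conditional mean, (1) also holds with $\pi_{j+1},W_{j+1}$ in place of $\pi_j,W_j$ when $j<J$.

Serve each point $x$ by the center of the part of $P_J$ that contains $\pi_J(x)$. This uses one center per cluster. Suppose $x$ arrived in stage $i$, so that $\pi_i(x)=x$. For $i\le j<J$, the anchors $\pi_j(x)$ and $\pi_{j+1}(x)$ lie in the same part of $P_j$. So the distance from $x$ to its center is at most
$$\sum_{j=i}^{J}\delta_j(\pi_j(x))+\sum_{j=i}^{J-1}\delta_j(\pi_{j+1}(x)).$$
Now apply Minkowski's inequality for the norm $\xi\mapsto(\mathbb E\sum_x|\xi_x|^z)^{1/z}$. By (1), stage $j$ contributes at most two vectors, each of norm $(\mathbb E[A_j])^{1/z}$. ∎

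## B Detailed Proofs for the Proxy Algorithm

### B.1 Basic facts

We often use $(a+b)^z\le2^{z-1}(a^z+b^z)$ for $a,b\ge0$.

**Fact B.1.** *Every nonempty set $C$ of points has a member $a$ with $\sum_{x\in C}d(x,a)^z\le2^z\,\mathsf{cost}(C)$.*

*Proof.* Let $a$ be the member nearest to an optimal center $c$. Then $d(x,a)\le2d(x,c)$ for all $x\in C$. ∎

Let $r(x_i):=r_i(x_i)$ be the radius of $x_i$ on arrival. Note that $r_t(x)\le r(x)$ whenever $x\in X_t$.

**Fact B.2.** *Let $\varepsilon\in4^{\mathbb Z}$. If a set $Y$ of input points has diameter at most $\varepsilon$, and $r(x)>\varepsilon$ for all $x\in Y$, then $|Y|<\lambda/\varepsilon^z$.*

*Proof.* When the last point $x$ of $Y$ arrives, all of $Y$ is within distance $\varepsilon$ of it. If $\varepsilon^z|Y|\ge\lambda$, then $r(x)\le\varepsilon$, a contradiction. ∎

### B.2 Proxies and their properties

**Claim B.3.** *Let $u$ be a proxy that is not separated from an earlier proxy $p$. Then $r_u\le r_p/4$. Moreover, $u$ is separated from every proxy $q$ that was created before $u$ and is separated from $p$.*

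*Proof.* If $r_p\le r_u$, the Covering Step gives $d(u,p)>24r_u\ge8(r_u+2r_p)$, so the two are separated. Hence $r_p>r_u$, which means $r_p\ge4r_u$.

Suppose $u$ is not separated from $q$ either. Then also $r_q\ge4r_u$, and
$$d(p,q)\le(8r_p+16r_u)+(8r_q+16r_u)\le8\big(r_p+r_q+\min(r_p,r_q)\big).$$
This contradicts the separation of $p$ and $q$. ∎

By induction, the Labeling Step is well defined and the active proxies are pairwise separated. When $u$ replaces $p$, we have $d(p,u)\le8r_p+16r_u\le16(r_p-r_u)$. By telescoping, a proxy $p$ and any later proxy $p'$ of the same label satisfy
$$r_{p'}\le r_p/4\qquad\text{and}\qquad d(p,p')\le16(r_p-r_{p'}). \tag{2}$$

**Claim B.4.** *Let $p$ be the active proxy nearest to $x\in X_t$ at time $t$. Then $d(x,p)\le40\,r_t(x)$ and $r_p\le10\,r_t(x)$.*

*Proof.* Let $r=r_t(x)$. After $x$ is processed, some proxy of radius at most $r$ lies within $24r$ of $x$. By (2), the active proxy $q$ of its label has $r_q\le r$ and $d(x,q)\le40r$. Hence $d(x,p)\le40r$. If $p=q$, we are done. Otherwise, separation gives $8r_p<d(p,q)\le80r$. ∎

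Fix a time $T$ and an optimal set $O$ of centers for $X_T$. Call a proxy $p$ *remote* if $d(p,O)>2r_p$.

**Claim B.5.** *Consider a family of proxies created by time $T$ with $d(p,q)>2(r_p+r_q)$ for all distinct members $p,q$. At most $k$ of them are not remote. The number of remote ones is either zero or less than $\mathsf{OPT}_T/\lambda$.*

*Proof.* The balls of radius $2r_p$ are disjoint, so at most $k$ of them meet $O$. A remote proxy $p$ has at least $\lambda/r_p^z$ points within distance $r_p$. Each is at distance more than $r_p$ from $O$, so together they contribute more than $\lambda$ to $\mathsf{OPT}_T$. These sets of points are disjoint for different proxies. ∎

*Proof of Lemma 3.2.* Apply Claim B.5 to the active proxies at time $T$. If $\mathsf{OPT}_T\le(s+1)\lambda$, then fewer than $s+1$ of them are remote. ∎

### B.3 Analysis

We now choose the centers for Lemma 3.3. Let $p_f$ be the active proxy of label $f$ at time $T$. If $p_f$ is remote, let $c_f$ be its location. Otherwise, let $c_f$ be a point of $O$ within distance $2r_{p_f}$ of it. These centers are distinct by separation. By (2), every proxy $p$ of label $f$ created by time $T$ satisfies
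$$d(p,c_f)\le16r_p. \tag{3}$$

Fix $t_1\le T$. A proxy is *relevant* if its label exists at time $t_1$, and it is either active at time $t_1$ or created during $(t_1,T]$. A label $f$ that exists at time $t_1$ is *steady on $[t_1,T]$* if $d(q,c_f)\le3r_q$ for all its relevant proxies $q$. Let $S$ be the set of centers of the steady labels.

**Claim B.6.** *At most $k+\mathsf{OPT}_T/\lambda-n_{t_1}$ of the labels existing at time $t_1$ are not steady.*

*Proof.* We first show that any two relevant proxies $u,q$ with different labels are separated. Let $u$ be the later one, and use induction on its position in the order of creation. If $u$ was created by time $t_1$, both are active at time $t_1$. Otherwise, $u$ replaced a relevant proxy $p$. By induction $p$ and $q$ are separated, and Claim B.3 applies.

For each label $f$ that exists at $t_1$ and is not steady, choose a relevant proxy $q_f$ with $d(q_f,c_f)>3r_{q_f}$. It differs from $p_f$, so $r_{p_f}\le r_{q_f}/4$. Hence
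$$d(q_f,p_f)>3r_{q_f}-2r_{p_f}\ge2(r_{q_f}+r_{p_f}).$$
So Claim B.5 applies to the $n_{t_1}$ proxies $p_f$ of the labels existing at $t_1$, together with all the $q_f$. This family has at most $k+\mathsf{OPT}_T/\lambda$ members. ∎

**Claim B.7.** *Let $t_1\le t\le T$, and let $f$ be the nearest label of $x\in X_t$ at time $t$. Then*
$$d(x,c_f)\le200\,r_t(x)\qquad\text{and}\qquad d(x,c_f)\le5\,d(x,S),$$
*where $d(x,\varnothing)=\infty$.*

*Proof.* Let $p$ be the active proxy of $f$ at time $t$. By (3), $d(x,c_f)\le d(x,p)+16r_p$. Claim B.4 now gives the first inequality.

For the second, it suffices to consider a steady label $g\ne f$. Let $q$ be its active proxy at time $t$, and let $\delta=d(x,c_g)$. Then $d(x,p)\le d(x,q)\le\delta+3r_q$. By separation,
$$8(r_p+r_q)<d(p,q)\le2\delta+6r_q,$$
so $4r_p+r_q<\delta$. Therefore $d(x,c_f)\le\delta+3r_q+16r_p\le5\delta$. ∎

The first inequality limits the cost incurred at any one location and scale. The second shows that locations near $S$ need not be charged. It remains to count the other locations and scales.

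*Proof of Lemma 3.3.* Let $Z$ consist of $O$ and all centers $c_f$. Claim B.5 gives $|Z|\le k+\mathsf{OPT}_T/\lambda$. Together with Claim B.6, this yields
$$|Z\setminus S|\le2\,(k+\mathsf{OPT}_T/\lambda-n_{t_1}). \tag{4}$$

*Nets.* Order $Z\setminus S$ as $v_1,v_2,\dots$ by farthest-first traversal from $S$ [Gonzalez, 1985]. That is, $v_i$ maximizes the distance $\delta_i$ to $S\cup\{v_1,\dots,v_{i-1}\}$. The $\delta_i$ are non-increasing. For $\varepsilon\in4^{\mathbb Z}$, let
$$Z_\varepsilon:=S\cup\{v_i:\delta_i>\varepsilon\}.$$
Every point of $Z$ is within $\varepsilon$ of $Z_\varepsilon$. Every point of $Z_\varepsilon\setminus S$ is more than $\varepsilon$ away from all other points of $Z_\varepsilon$.

*Critical pairs.* Call $(u,\varepsilon)$ *critical* if $u\in Z_\varepsilon\setminus S$ and some other point $v\in Z_\varepsilon$ has $d(u,v)\le2\cdot4^6\varepsilon$.

Fix $\varepsilon$ and put $Z'=Z_{4^7\varepsilon}$. If $(u,\varepsilon)$ is critical and $u\in Z'$, then its witness $v$ lies outside $Z'$. Two such points $u$ cannot share a witness, since they are more than $4^7\varepsilon$ apart. So there are at most $2|Z_\varepsilon\setminus Z'|$ critical pairs at scale $\varepsilon$. Each $v_i$ belongs to $Z_\varepsilon\setminus Z_{4^7\varepsilon}$ for at most seven scales. In total, there are at most $14|Z\setminus S|$ critical pairs.

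*Charging.* Let $R_x=d(x,c_{f(x)})$. For each $x$ with $R_x>0$, choose $\varepsilon\in4^{\mathbb Z}$ with $4^5\varepsilon\le R_x<4^6\varepsilon$.

If $d(x,Z)>\varepsilon$, then $R_x\le4^6d(x,O)$. These points contribute at most $4^{6z}\,\mathsf{OPT}_T$.

Otherwise, choose $u\in Z_\varepsilon$ with $d(x,u)\le2\varepsilon$. Claim B.7 gives $d(x,S)\ge R_x/5>2\varepsilon$, so $u\notin S$. Choose $v\in Z_\varepsilon$ within $\varepsilon$ of $c_{f(x)}$. Then
$$0<R_x-3\varepsilon\le d(u,v)\le R_x+3\varepsilon\le2\cdot4^6\varepsilon .$$
So $(u,\varepsilon)$ is critical, and we charge $x$ to it.

The points charged to one pair $(u,\varepsilon)$ have diameter at most $4\varepsilon$. By Claim B.7, each has $r(x)\ge R_x/200>4\varepsilon$. By Fact B.2, they contribute at most
$$\frac{\lambda}{(4\varepsilon)^z}\,(4^6\varepsilon)^z=4^{5z}\lambda.$$
The total cost is therefore at most $4^{6z}\,\mathsf{OPT}_T+14\cdot4^{5z}\lambda\,|Z\setminus S|$. Now use (4). ∎

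## C Details about the Merging Algorithms

### C.1 Deterministic Merging Algorithm

*Proof of Lemma 4.1.* Lemma 3.2 bounds the number of clusters. Suppose the price $\lambda$ was adopted at time $t$ and is still in use at time $T$. We bound the cost $\mathsf{ALG}_T$ using the centers $c_f$ of Lemma 3.3, with $t_1=0$.

Each of $x_t,\dots,x_T$ joined its nearest label on arrival. By Lemma 3.3, these points cost $O(\mathsf{OPT}_T+k\lambda)$. This is $O(k\lambda)$, since $\mathsf{OPT}_T\le(s+1)\lambda\le k\lambda$.

Now take a cluster $C$ from time $t-1$. Let $a=a(C)$, let $\varphi=\sum_{x\in C}d(x,a)^z$, and define $\sigma>0$ by $\sigma^z=2(\varphi+\lambda)/|C|$. By Markov's inequality, at least half of $C$ lies within distance $\sigma$ of $a$. Since $\sigma^z|C|/2\ge\lambda$, we get $r_t(a)\le4\sigma$.

If $C$ is attached to label $f$, Claim B.7 gives $d(a,c_f)\le800\sigma$. Using Fact B.1,
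$$\sum_{x\in C}d(x,c_f)^z\le2^{z-1}\big(\varphi+2\cdot800^z(\varphi+\lambda)\big)\le K\,(\mathsf{cost}(C)+\lambda),$$
where $K\ge1$ depends only on $z$. There are fewer than $2k$ old clusters, so
$$\mathsf{ALG}_T\le K\cdot\mathsf{ALG}_{t-1}+K'k\lambda$$
for some $K'$ depending only on $z$.

Set $\Gamma=2K$. Before the first price the cost is zero, and otherwise the previous price is at most $\lambda/\Gamma$. Induction over the prices gives $\mathsf{ALG}_T\le2K'k\lambda$. ∎

### C.2 Randomized Merging Algorithm

*Proof of Lemma 4.2.* The Assignment Step places each point $x$ with the label $f(x)$ of Lemma 3.3. Let $\varphi_f=\sum_{x:f(x)=f}d(x,c_f)^z$. That lemma gives
$$\sum_f\varphi_f=O\big(\mathsf{OPT}_T+\lambda(k-n_{t_1})_+\big). \tag{5}$$
Let $F$ be the pool. Hosts of labels in $F$ lie outside $F$ and are never closed in this stage. So at time $T$, each point $x$ is in the cluster of $f(x)$ or in that of its host.

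*The cost of closing a label.* Only labels of $F$ that are loose at time $t_1$ can be closed. For such a label $f$, let $\tau_f\le T$ be the last time at which it is loose. Let $Y_f$ be the set of points placed with $f$ during $[t_1,\tau_f]$. Only these points can move from $f$ to its host.

Let $p,q$ be the proxies of $f$ and $g(f)$ at time $t_0$. They are separated and at distance $\rho_f$. By (3),
$$d(c_f,c_{g(f)})\le\rho_f+16(r_p+r_q)\le3\rho_f .$$
Each $x\in Y_f$ was placed while $f$ was loose, so Claim B.4 gives $r(x)\ge\rho_f/12800$. Choose $\varepsilon\in4^{\mathbb Z}$ with
$$\rho_f/51200\le\varepsilon<\rho_f/12800.$$
By Fact B.2, fewer than $\lambda/\varepsilon^z$ points of $Y_f$ lie within $\varepsilon/2$ of $c_f$. At most $(2/\varepsilon)^z\varphi_f$ lie farther away. Hence $|Y_f|\,(3\rho_f)^z=O(\lambda+\varphi_f)$.

Let $N$ be the number of distinct labels closed during $[t_1,T]$. It follows that the partition at time $T$ costs
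$$O\Big(\sum_f\varphi_f+\lambda N\Big). \tag{6}$$

*The number of closed labels.* The loose set shrinks over time and $h_t$ is non-decreasing. So a closed label stays closed as long as it is loose, and $f$ is ever closed exactly when it is closed at time $\tau_f$.

List the initially loose labels of $F$ by non-increasing $\tau_f$. This list does not depend on the random order. If $f$ is the $i$th label, at least $i$ labels of $F$ are loose at time $\tau_f$. Thus $f$ is closed at that time with probability at most $\min(1,h_T/i)$.

If $h_T=0$, then $N=0$. Otherwise, put $b=n_T-k=h_T+s\ge s+1$. Since $|F|\le k+b$,
$$\mathbb E[N]\le\sum_{i=1}^{k+b}\min\Big(1,\frac bi\Big)\le b\Big(1+\ln\frac{k+b}{b}\Big)\le b\Lambda .$$
Substituting this and (5) into (6) proves the lemma. ∎

*Proof of Lemma 4.3.* Both $\mathsf{OPT}_t$ and $n_t(\lambda)$ are non-decreasing in $t$. So it suffices to consider the moment when a price is adopted.

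If $\lambda$ is the initial price or comes from rule (a), then $k\lambda<2U_t\le2\gamma\,\mathsf{OPT}_t$. Both inequalities follow, as $s+1\le k$.

Now suppose rule (b) raises the price from $\lambda$ to $2\lambda$ at time $t$. Then $h_t\ge1$, so Lemma 3.2 gives $\mathsf{OPT}_t>(s+1)\lambda$. This proves the first inequality for $2\lambda$. The second will follow from
$$n_t(2\lambda)\ge k-3\,\mathsf{OPT}_t/\lambda. \tag{7}$$

Consider the $n_{t_0}(\lambda)>k$ labels in $F_1\cup F_2$. Both pools have been ended by rule (b), so each contains fewer than $h_t$ loose labels at time $t$. By Lemma 3.2, $h_t\le\mathsf{OPT}_t/\lambda$. By Claim B.6, at most $\mathsf{OPT}_t/\lambda$ of the labels are not steady on $[t_0,t]$. So at least $k-3\,\mathsf{OPT}_t/\lambda$ labels are steady and not loose.

Take two such labels $f,f'$. Let $p_0,q_0$ be their proxies at time $t_0$, and let $p,q$ be their proxies at time $t$. Put $D=d(p_0,q_0)$, so that $D\ge\max(\rho_f,\rho_{f'})$. Steadiness gives $d(p_0,p)\le6r_{p_0}$ and $d(q_0,q)\le6r_{q_0}$. Separation gives $r_{p_0}+r_{q_0}<D/8$. As neither label is loose,
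$$d(p,q)>\frac D4\ge\frac{\rho_f+\rho_{f'}}8>160\,(r_p+r_q).$$

At price $2\lambda$, the input point underlying $p$ has radius at most $4r_p$ at time $t$. By Claim B.4, some active proxy for price $2\lambda$ lies within $160r_p$ of it. The last display shows that these proxies are distinct for different labels. This proves (7). ∎

*Proof of Lemma 4.4.* Use the same optimal set $O$ for all prices. By Claim B.5, at least $(n_T(\lambda)-k)_+$ active proxies for price $\lambda$ are remote at time $T$. It therefore suffices to bound the sum of the prices of all these remote proxies.

Fix $r\in4^{\mathbb Z}$, and scan those of radius $r$ in order of non-increasing price. Keep a proxy if it is more than $2r$ away from all proxies kept so far, and assign it to itself. Otherwise, assign it to a kept proxy within distance $2r$.

Two proxies assigned to the same kept proxy are within $4r$ of each other. By separation, their prices differ. So the proxies assigned to a kept proxy of price $\lambda$ have total price at most $2\lambda$.

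The balls of radius $r$ around the kept proxies are disjoint. The ball of a kept proxy of price $\lambda$ contains at least $\lambda/r^z$ points, all at distance more than $r$ from $O$. So the total price at radius $r$ is at most $2r^z\,|\{x\in X_T:d(x,O)>r\}|$. Summing over $r$ gives at most
$$2\sum_{x\in X_T}\ \sum_{r\in4^{\mathbb Z},\ r<d(x,O)}r^z\le\frac83\,\mathsf{OPT}_T. \qquad∎$$

## D Final Bounds

**Theorem D.1.** *Label-Cluster has a deterministic $O(\kappa)$-competitive algorithm.*

*Proof.* If $B=0$, label the points by location. Otherwise, run Algorithm 1 with $\lambda=B/(s+1)$ and give each point its nearest label on arrival. Lemma 3.2 shows that at most $k+s$ labels are used. Lemma 3.3 with $t_1=0$ bounds the cost by $O(B+k\lambda)=O(\kappa B)$. ∎

**Theorem D.2.** *Merge-Cluster has a deterministic $O(\kappa)$-competitive algorithm.*

*Proof.* If $\mathsf{OPT}_T>0$, the price at time $T$ is less than $\Gamma\gamma\,\mathsf{OPT}_T/(s+1)$. Apply Lemma 4.1. ∎

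**Theorem D.3.** *Merge-Cluster has a randomized $O(\Lambda^z)$-competitive algorithm. In particular, incremental $k$-median with $k$ clusters has an $O(\log k)$-competitive algorithm.*

*Proof.* Apply Theorem 2.1 to Algorithm 2. Stop the input at a time $T$ with $\mathsf{OPT}:=\mathsf{OPT}_T>0$. Consider a stage $j$ with price $\lambda$ whose last step is $T_j\le T$. By Lemmas 4.2 and 4.3,
$$\mathbb E[A_j]=O\big(\mathsf{OPT}_{T_j}+\Lambda\cdot\lambda\,(n_{T_j}(\lambda)-k)_+\big). \tag{8}$$
Each price has at most three stages. We split the prices into two groups.

*Prices with $k\lambda\le\mathsf{OPT}$.* Rule (a) ensures $\mathsf{OPT}_{T_j}\le k\lambda$. By Lemma 3.2, the bound (8) is $O(\Lambda k\lambda)$. These bounds form a geometric series. So these stages contribute $O((\Lambda\,\mathsf{OPT})^{1/z})$ to $\sum_j(\mathbb E[A_j])^{1/z}$.

*Prices with $k\lambda>\mathsf{OPT}$.* By Lemma 4.3, these prices lie between $\mathsf{OPT}/k$ and $2\gamma\,\mathsf{OPT}/(s+1)$. They account for $O(\Lambda)$ stages. By (8), Lemma 4.4 and $n_{T_j}(\lambda)\le n_T(\lambda)$, the expected costs of these stages sum to $O(\Lambda\,\mathsf{OPT})$. By Hölder's inequality, they contribute
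$$O\big(\Lambda^{1-1/z}(\Lambda\,\mathsf{OPT})^{1/z}\big)=O\big(\Lambda\,\mathsf{OPT}^{1/z}\big).$$

Theorem 2.1 now gives $\mathbb E[\mathsf{ALG}_T]=O(\Lambda^z\,\mathsf{OPT})$. ∎

## E Lower Bounds

Both theorems hold for every $z\ge1$. For deterministic $k$-median with $s=0$, the linear bounds are due to Charikar and Panigrahy [2001] and Moseley et al. [2024], respectively. For the randomized bounds we use Yao's principle: it suffices to give an input distribution that is hard for every deterministic algorithm.

**Theorem E.1.** *For Merge-Cluster, every deterministic algorithm has ratio at least $\kappa/4$, and every randomized algorithm has ratio at least $\frac14\ln(1+\kappa/2)$.*

*Proof.* Let $V$ consist of $k+2s+1$ locations at pairwise distance $1$. The cost of a cluster is its size minus the largest number of its points at one location.

The input starts with one *original* point at each location. Then come $k$ rounds. Each round *boosts* a location not boosted before, by sending $2k^2$ more points there. At the end, $\mathsf{OPT}\le2s+1$.

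Call an original *mixed* if its cluster contains a point at another location. A mixed original stays mixed. A cluster meeting $j\ge2$ locations costs at least $j-1\ge j/2$. So the final cost is at least half the number of mixed originals.

Say that a *collision* has occurred if some cluster has at least $k$ points at each of two locations. After a collision, the cost is at least $k$ forever.

Suppose there is no collision after $i<k$ rounds. There are fewer than $2k$ clusters, so each boosted location has at least $k$ points in some cluster. These $i$ clusters are distinct. Each unmixed original at an unboosted location occupies a further cluster. Hence at least
$$(k+2s+1-i)-(k+s-i)=s+1$$
unboosted locations have mixed originals.

Call a round *successful* if a collision has already occurred, or if it boosts a location whose original is already mixed. With or without a collision, the final cost is at least half the number of successful rounds.

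Against a deterministic algorithm, the adversary can make every round successful. The ratio is then at least $k/(2(2s+1))\ge\kappa/4$.

For the randomized bound, boost a uniformly random unboosted location in each round. The expected number of successful rounds is at least
$$\sum_{i=0}^{k-1}\frac{s+1}{k+2s+1-i}\ge(s+1)\ln\frac{k+2s+2}{2s+2}=(s+1)\ln(1+\kappa/2).$$
Dividing by $2(2s+1)$ gives the claim. ∎

Without merges, a wasted label can never be recovered. This is why randomization no longer helps.

**Theorem E.2.** *If $\kappa\ge8$, every randomized algorithm for Label-Cluster has ratio $\Omega(\kappa)$, even on the line.*

*Proof.* Let $\ell=\lfloor k/2\rfloor$, $\eta=4(s+1)/\ell\le1$ and $B=8(s+1)$. Let $L$ and $W$ be large integers.

The input has $\ell$ gadgets. Gadget $i$ starts with one point at $iL$ and one at $iL+1$. It is *split* if these two points get different labels. The gadget is then declared *thin* or *thick*, as follows. It is *eligible* if fewer than $B$ earlier gadgets are thin. An eligible gadget is thin with probability $\eta$, decided by a fresh coin. All other gadgets are thick. A thick gadget receives $W$ more points at each of its two locations.

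Let $\theta\le B$ be the number of thin gadgets. The input ends with $k-2\ell+\theta$ single points, at $(\ell+1)L,(\ell+2)L,\dots$. Place two centers in each thick gadget, one in each thin gadget, and one at each single point. This uses $k$ centers and costs $\theta\le B$, so the budget is valid.

Fix a deterministic algorithm. Say that it *fails* if it gives one label to two points at distance at least $L-1$, or uses only one label on a thick gadget. A failure costs at least $2^{1-z}\min((L-1)^z,W)$. There are finitely many patterns of thin and thick gadgets, and their probabilities do not depend on $L$ or $W$. So we can choose $L$ and $W$ such that any algorithm that fails with positive probability has expected cost at least $\ell$.

Suppose instead that the algorithm never fails. Then it uses at least $k$ labels, plus one more for each split thin gadget. So there are always at most $s$ split thin gadgets. The coin of an eligible gadget is tossed after the algorithm decides whether to split it. Hence
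$$\eta\cdot\mathbb E[\#\text{ split eligible gadgets}]=\mathbb E[\#\text{ split thin gadgets}]\le s.$$
Thus at most $s/\eta\le\ell/4$ eligible gadgets are split in expectation.

Also $\mathbb E[\theta]\le\eta\ell=B/2$. By Markov's inequality, all $\ell$ gadgets are eligible with probability at least $1/2$. So at least $\ell/4$ gadgets are unsplit in expectation. The first two points of an unsplit gadget contribute at least $2^{1-z}$ to the cost.

In both cases the expected cost is $\Omega(k)=\Omega(\kappa B)$. ∎
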